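# A short proof of the justification theorem for interacting pulses in nonlinear lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannoulis proved that the amplitude equations for finitely many interacting pulses in a $d$-dimensional nonlinear lattice are valid, to arbitrarily high order, on the macroscopic time scale. Most of his proof consists of writing out the residual of the multiscale ansatz and estimating it term by term. We avoid this computation. We treat the size of the wave and the lattice spacing as independent parameters, and we measure two-scale profiles in a submultiplicative, translation-invariant norm. The residual estimate then reduces to Taylor's formula in one variable. The proof is self-contained and needs less decay of the interactions than the original.

## 1. Introduction

Let $\Gamma\subset\mathbb R^d$ be a lattice of full rank, and consider

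$$\ddot x_\gamma=\sum_{\alpha\in\Gamma}V_\alpha'(x_{\gamma+\alpha}-x_\gamma)-W'(x_\gamma),\qquad \gamma\in\Gamma. \tag{1}$$

**Previous work.** Take a sum of plane waves of size $\varepsilon$ whose slowly varying amplitudes solve the macroscopic equations to order $N$. Giannoulis [1, Theorem 3.6] showed that it approximates solutions of (1) for times of order $1/\varepsilon$. We restate this below as Theorem G. Numbers quoted from [1] refer to the arXiv version.

His is the only proof I know. It Taylor-expands every lattice difference, multiplies out through order $\varepsilon^{N(N+1)}$, sorts the result by plane waves, and estimates the resulting fivefold sums [1, (2.3)–(2.6), (3.1)–(3.10)]. A Duhamel–Gronwall argument concludes. The related papers [2], on diatomic chains with $N=2$, and [3], on a periodic Schrödinger equation, also compute their residuals explicitly.

**What is new.** The parameter $\varepsilon$ is both the size of the wave and the lattice spacing seen by the amplitudes. We give the spacing its own name, $\eta$. The polynomial part of the force is then exactly a polynomial $\sum_m\varepsilon^mF_m(\eta)$. In a suitable norm, $F_m$ has $N+1-m$ bounded derivatives, so Taylor's formula in $\eta$ bounds the residual at once.

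No term of the nonlinear residual is computed, and no products of pulses are enumerated. The argument also proves more:

- The degree-$n$ coefficients of the forces need $N+1-n$ moments instead of $nN$.
- The initial error may be a small multiple of $\varepsilon$, instead of $O(\varepsilon^\beta)$ with $\beta>1$.

**Credit.** The plan of a residual bound followed by Gronwall's inequality is classical [4], and we use the same energy norm as [1]. Normed algebras of profiles are standard in nonlinear geometric optics [5, 6, 7], where the Wiener algebra is used. Our norm is a relative of the Wiener amalgam norms of sampling theory [8]. The sampling inequality (6) is also standard, and we include its proof.

## 2. Statement

### The lattice

Fix an integer $N>1+d/2$. As in [1], assume that $V_\alpha,W\in C^{N+2}(\mathbb R)$, that $V_\alpha'(0)=W'(0)=0$, and that $V_\alpha(z)=V_{-\alpha}(-z)$. Write $\|\cdot\|_p$ for the norm of $\ell^p(\Gamma)$. A *solution* is a continuous curve in real $\ell^2(\Gamma)$ whose coordinates are twice differentiable and satisfy (1).

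The term $\alpha=0$ in (1) vanishes, so we reuse that index for the on-site force:

$$f_\alpha=V_\alpha',\quad (D_\alpha x)_\gamma=x_{\gamma+\alpha}-x_\gamma\quad(\alpha\ne0),\qquad f_0=-W',\quad D_0x=x.$$

Split $f_\alpha(z)=\sum_{n=1}^Na_{n,\alpha}z^n+g_\alpha(z)$ into Taylor polynomial and remainder. Then (1) reads

$$\ddot x=P(x)+G(x),\qquad P(x)=\sum_\alpha\sum_{n=1}^Na_{n,\alpha}(D_\alpha x)^n,\qquad G(x)=\sum_\alpha g_\alpha(D_\alpha x).$$

We assume decay and stability.

**(D)** There are $z_0>0$ and summable $\rho_\alpha\geq 0$ with $|g_\alpha(z)|\le\rho_\alpha|z|^{N+1}$ for $|z|\le z_0$. Moreover,
$$\sum_\alpha|a_{n,\alpha}|(1+|\alpha|)^{N+1-n}<\infty\qquad(1\le n\le N).$$

**(S)** For all $\theta\in\mathbb R^d$,
$$\Omega^2(\theta):=W''(0)+\sum_{\alpha\ne0}a_{1,\alpha}\big(1-\cos(\theta\cdot\alpha)\big)>0.$$

### The ansatz

Fix $\tau_0>0$. A *profile* is a function $U(t,\gamma,\tau,y)$ on $\mathbb R\times\Gamma\times[0,\tau_0]\times\mathbb R^d$. For $0<\varepsilon\le1$ and $0\le t\le\tau_0/\varepsilon$, it defines the lattice function

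$$[U]_\gamma(t)=U(t,\gamma,\varepsilon t,\varepsilon\gamma).$$

The ansatz of order $M\le N$ is

$$X_M=\sum_{k=1}^M\varepsilon^k[U_k],\qquad U_k=\sum_JA_{k,J}(\tau,y)E_J,\qquad E_J=e^{i(\omega_Jt+\theta_J\cdot\gamma)}.$$

Each $U_k$ is a real-valued finite sum, and the amplitudes $A_{k,J}$ are twice differentiable in $\tau$. The regularity hypothesis is [1, Assumption 3.2]:

**(R)** For some $s>d/2$, the following functions belong to $C([0,\tau_0];H^s(\mathbb R^d))$:
$$\partial_y^\sigma A_{k,J}\quad(|\sigma|\le N+1-k),\qquad \partial_\tau A_{N,J},\qquad \partial_\tau^2A_{N,J},\qquad \partial_\tau^2A_{N-1,J}.$$

### The macroscopic equations

For $\eta\in\mathbb R$, put $D_0^\eta U=U$ and

$$D_\alpha^\eta U=U(t,\gamma+\alpha,\tau,y+\eta\alpha)-U(t,\gamma,\tau,y)\qquad(\alpha\neq0).$$

Then $D_\alpha[U]=[D_\alpha^\varepsilon U]$. Hence we have the exact identity

$$P(X_N)=\sum_{m=1}^{N^2}\varepsilon^m[F_m(\varepsilon)],\qquad F_m(\eta)=\sum_\alpha\sum_{n=1}^Na_{n,\alpha}\sum_{k_1+\dots+k_n=m}\ \prod_{i=1}^nD_\alpha^\eta U_{k_i}, \tag{2}$$

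where $1\le k_i\le N$. Also $\frac{d}{dt}[U]=[(\partial_t+\varepsilon\partial_\tau)U]$. Equating powers of $\varepsilon$ in $\ddot X_N=P(X_N)$ gives the macroscopic equations

$$\partial_t^2U_k+2\partial_t\partial_\tau U_{k-1}+\partial_\tau^2U_{k-2}=\sum_{m=1}^k\frac{F_m^{(k-m)}(0)}{(k-m)!}\qquad(1\le k\le N), \tag{M}$$

with $U_0=U_{-1}=0$. Step 2 below shows that these derivatives exist. Section 4 checks that (M) is the system of [1].

### The theorems

For a solution $x$, put

$$e(t)=\big\|\big(x-X_{N-1},\ \dot x-\dot X_{N-1}\big)(t)\big\|_{\ell^2\times\ell^2}.$$

A *pulse* is a plane wave $E_J$ with $\omega_J^2=\Omega^2(\theta_J)$.

**Theorem G** ([1, Theorem 3.6]). *Assume (S), (R), and (D) with the exponent $nN$ in place of $N+1-n$. Fix finitely many pulses together with their conjugates, such that no product of at most $N$ of them is a new pulse. Let the $E_J$ in $U_k$ be the products of at most $k$ of these pulses. Let the amplitudes solve the macroscopic equations, with $A_{N,J}=0$ when $E_J$ is a pulse.*

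*Then for $c>0$ and $1<\beta\le N-d/2$ there are $\varepsilon_0,C>0$ such that, for $0<\varepsilon<\varepsilon_0$, every solution with $e(0)\le c\varepsilon^\beta$ satisfies $e(t)\le C\varepsilon^\beta$ for $0\le t\le\tau_0/\varepsilon$.*

We prove the following stronger statement.

**Theorem 1.** *Assume (D), (S), (R) and (M). There are $\varepsilon_0,c_0,C_0>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$ and $x$ is a solution on $[0,T]\subset[0,\tau_0/\varepsilon]$ with $e(0)\le c_0\varepsilon$, then*

$$e(t)\le C_0\big(e(0)+\varepsilon^{N-d/2}\big)\qquad(0\le t\le T).$$

## 3. Proof of Theorem 1

Write $X=X_N$ and $\delta=\varepsilon^{N-d/2}$. The constants implied by $\lesssim$ and $\asymp$ depend only on the lattice, the potentials, the profiles, $N$, $s$ and $\tau_0$.

### Step 1. A norm on profiles

Define

$$\|U\|_*=\sup_{t,\tau,y}\ \sup_{0<h\le1}\ \Big(h^d\sum_{\gamma\in\Gamma}|U(t,\gamma,\tau,y+h\gamma)|^2\Big)^{1/2}.$$

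This norm is invariant under translations of $\gamma$ and of $y$. Taking $h=1$ gives $\sup|U|\le\|U\|_*$, and therefore

$$\|UV\|_*\le\|U\|_*\|V\|_*,\qquad \|[U]\|_\infty\le\|U\|_*. \tag{3}$$

Taking $h=\varepsilon$ and $y=0$ gives

$$\|[U]\|_2\le\varepsilon^{-d/2}\|U\|_*. \tag{4}$$

Next we show that $H^s$ controls this norm. Let $\phi(y)=\int\hat\phi(\xi)e^{i\xi\cdot y}d\xi$ belong to $H^s$, and let $B$ be a bounded cell of the dual lattice $\Gamma^*=\{p:p\cdot\Gamma\subset2\pi\mathbb Z\}$. Then

$$\phi(\gamma)=\int_Be^{i\xi\cdot\gamma}\sum_{p\in\Gamma^*}\hat\phi(\xi+p)\,d\xi .$$

Since $s>d/2$, the sum $\sum_p(1+|\xi+p|^2)^{-s}$ is bounded on $B$. Parseval and Cauchy–Schwarz give

$$\sum_\gamma|\phi(\gamma)|^2=|B|\int_B\Big|\sum_p\hat\phi(\xi+p)\Big|^2d\xi\lesssim\int_{\mathbb R^d}(1+|\xi|^2)^s|\hat\phi|^2\,d\xi=\|\phi\|_{H^s}^2. \tag{5}$$

For $0<h\le1$, the function $\phi=A(y+h\,\cdot)$ has $\|\phi\|_{H^s}^2\le h^{-d}\|A\|_{H^s}^2$. So (5) yields

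$$h^d\sum_\gamma|A(y+h\gamma)|^2\lesssim\|A\|_{H^s}^2. \tag{6}$$

Thus $\|AE_J\|_*<\infty$ for every function $A$ listed in (R). In particular, by (3), (4) and (6), $X$ is a continuous curve in $\ell^2$ with

$$\|X\|_\infty\lesssim\varepsilon,\qquad\|X\|_2\lesssim\varepsilon^{1-d/2}. \tag{7}$$

### Step 2. The residual

We claim that

$$\|P(X)-\ddot X\|_2\lesssim\varepsilon\delta. \tag{8}$$

Functions in $H^s$ are continuous, so $U_k$ is $C^{N+1-k}$ in $y$. For $j\ge1$, the profile $\partial_\eta^jD_\alpha^\eta U_k$ is a translate of $(\alpha\cdot\nabla_y)^jU_k$. By translation invariance,

$$\|\partial_\eta^jD_\alpha^\eta U_k\|_*\lesssim(1+|\alpha|)^j\qquad(0\le j\le N+1-k).$$

Every term of $F_m$ in (2) has $n\le m$ and all $k_i\le m$. So if $0\le j\le\max(N+1-m,0)$, then $j\le N+1-n$ and $j\le N+1-k_i$. The product rule, (3) and (D) give, uniformly in $\eta$,

$$\|F_m^{(j)}(\eta)\|_*\lesssim\sum_\alpha\sum_{n=1}^N|a_{n,\alpha}|(1+|\alpha|)^{N+1-n}<\infty.$$

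The same summable majorant justifies differentiating term by term.

Taylor's formula with integral remainder, together with Minkowski's inequality, now gives

$$\Big\|\varepsilon^mF_m(\varepsilon)-\sum_{j=0}^{N-m}\frac{\varepsilon^{m+j}}{j!}F_m^{(j)}(0)\Big\|_*\lesssim\varepsilon^{N+1}. \tag{9}$$

For $m>N$ the sum over $j$ is empty, and (9) holds because $F_m$ is bounded.

Sum (9) over $m$. By (M), the Taylor polynomials add up to

$$(\partial_t+\varepsilon\partial_\tau)^2\sum_{k=1}^N\varepsilon^kU_k\;-\;\varepsilon^{N+1}\big(2\partial_t\partial_\tau U_N+\partial_\tau^2U_{N-1}+\varepsilon\,\partial_\tau^2U_N\big).$$

The last bracket is bounded in $\|\cdot\|_*$ by (R). Applying $[\,\cdot\,]$ and using (2) and (4) proves (8).

### Step 3. The error

Let $L=-\sum_\alpha a_{1,\alpha}D_\alpha$. Since $a_{1,\alpha}=a_{1,-\alpha}$, this is the convolution operator with the continuous periodic symbol $\Omega^2$. By (S) and Parseval, $L$ is bounded and symmetric, and $\langle Lv,v\rangle\asymp\|v\|_2^2$. Put

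$$r=x-X,\qquad H=\|\dot r\|_2^2+\langle Lr,r\rangle+\delta^2.$$

By (R) and (4), the difference $X-X_{N-1}=\varepsilon^N[U_N]$ and its time derivative are $O(\delta)$ in $\ell^2$. Hence

$$\sqrt H\asymp e+\delta. \tag{10}$$

Consider an interval $[0,T']\subset[0,T]$ on which $\|r\|_2\le\varepsilon$. There $x$ also obeys the bounds (7), so $\|D_\alpha x\|_\infty\le2\|x\|_\infty\le z_0$ if $\varepsilon_0$ is small. The error satisfies

$$\ddot r+Lr=\sum_\alpha\sum_{n=2}^Na_{n,\alpha}\big((D_\alpha x)^n-(D_\alpha X)^n\big)+G(x)+\big(P(X)-\ddot X\big).$$

We bound the three terms in $\ell^2$:

- The first is $\lesssim\varepsilon\|r\|_2$, by (D) and $|u^n-v^n|\le n\max(|u|,|v|)^{n-1}|u-v|$.
- The second is $\lesssim\|x\|_\infty^N\|x\|_2\lesssim\varepsilon\delta$, by (D).
- The third is $\lesssim\varepsilon\delta$, by (8).

Thus $\|\ddot r+Lr\|_2\lesssim\varepsilon(\|r\|_2+\delta)$. In particular $\ddot r$ is bounded in $\ell^2$. As $\dot r(0)\in\ell^2$, both $\dot r$ and $H$ are Lipschitz, and almost everywhere

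$$\dot H=2\langle\dot r,\ddot r+Lr\rangle\lesssim\varepsilon H.$$

Since $\varepsilon T'\le\tau_0$, we get $H(t)\lesssim H(0)$. By (10), there is a constant $C_0$ such that

$$\|r(t)\|_2+e(t)\le C_0\big(e(0)+\delta\big)\qquad(0\le t\le T'). \tag{11}$$

At $t=0$, this bound follows from (10) alone.

Because $N-d/2>1$, we can choose $c_0$ and $\varepsilon_0$ so that the right side of (11) is at most $\varepsilon/2$. The continuous function $\|r(t)\|_2$ then starts below $\varepsilon$ and can never reach it. So we may take $T'=T$, and (11) proves the theorem. ∎

## 4. Theorem 1 contains Theorem G

It remains to match the hypotheses. Since $N+1-n\le nN$, the decay condition of Theorem G implies (D).

By the product rule, the right side of (M) equals

$$\sum_{\alpha,n}a_{n,\alpha}\sum_{\substack{l_i\ge1,\ j_i\ge0\\ \sum_i(l_i+j_i)=k}}\ \prod_{i=1}^n\frac1{j_i!}\,\partial_\eta^{j_i}D_\alpha^\eta U_{l_i}\Big|_{\eta=0}.$$

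This is the coefficient of $\varepsilon^k$ obtained by expanding the differences first and multiplying afterwards, which is the definition of $s_k$ in [1]. The left side of (M) is the quantity $t_k$ of [1]. So (M) is the system $t_k=s_k$, whose plane-wave coefficients are by definition the macroscopic equations of [1].

To see their explicit form, take the coefficient of $E_J$. Write out the terms with $n=1$, $j_1\le1$ and those with $n=2$, $\{l_1,l_2\}=\{1,k-1\}$. Call the sum of the other terms $\mathcal S_{k-2,J}$. This gives

$$\begin{aligned}
&\big(\Omega^2(\theta_J)-\omega_J^2\big)A_{k,J}+\big(2i\omega_J\partial_\tau-i\nabla\Omega^2(\theta_J)\cdot\nabla_y\big)A_{k-1,J}+\partial_\tau^2A_{k-2,J}\\
&\qquad=\min\{k-1,2\}\sum_{E_pE_q=E_J}c_{p,q}A_{1,p}A_{k-1,q}+\mathcal S_{k-2,J},
\end{aligned}$$

where $c_{p,q}=a_{2,0}+\sum_{\alpha\ne0}a_{2,\alpha}(e^{i\theta_p\cdot\alpha}-1)(e^{i\theta_q\cdot\alpha}-1)$. This is [1, (2.15)]. For $k=1$ it holds because $U_1$ consists of pulses. For $k\ge2$ it comprises the equations [1, (2.17), (2.18), (2.20), (2.21)] assumed in Theorem G.

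Finally, let $c>0$ and $1<\beta\le N-d/2$. For small $\varepsilon$ we have $c\varepsilon^\beta\le c_0\varepsilon$, so Theorem 1 gives

$$e(t)\le C_0(c+1)\,\varepsilon^\beta .$$

This is Theorem G. ∎

## 5. Remarks

These remarks are not needed for either theorem.

**1. The weaker decay condition matters.** Suppose $|a_{n,\alpha}|\asymp|\alpha|^{-7-n}$ and $\rho_\alpha\lesssim|\alpha|^{-8-N}$ for large $|\alpha|$. These are the decay rates of the derivatives of a Lennard-Jones potential. Then (D) holds for $N<8-d$, so it allows $N=3$ in dimensions two and three. The condition of Theorem G at $n=N$ requires $\sum_{\alpha\neq0}|\alpha|^{N^2-N-7}<\infty$. This fails for every $N\ge3$, and hence for every admissible $N$ when $d\ge2$.

**2. Two delicate points of the original proof disappear.** Lemma 3.1 of [1] is stated for a constant shift, but is applied at Lagrange intermediate points that depend on the site. The integral remainder behind (9) involves only constant shifts.

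The estimate [1, (3.21)] sums the Lipschitz constants of the bonds, whereas the hypothesis [1, (3.7)] controls only the size of the remainders $g_\alpha$. These constants need not be summable, as $g_\alpha(z)=\rho_\alpha z^{N+1}\sin(z/\rho_\alpha)$ shows. Step 3 treats $G(x)$ as a forcing term and uses only its size.

**3. Solutions exist on the whole interval.** Take data in $\ell^2\times\ell^2$ with $e(0)\le c_0\varepsilon$, and replace $g_\alpha$ by $0$ for $|\alpha|>\Lambda$. The force is then Lipschitz on bounded subsets of $\ell^2$, and Section 3 applies with constants independent of $\Lambda$. So the Picard solution $x^\Lambda$ exists on $[0,\tau_0/\varepsilon]$ and has $\|x^\Lambda\|_\infty\le z_0/2$. It is bounded in $\ell^2$ together with two time derivatives, uniformly in $\Lambda$.

By Arzelà–Ascoli, a subsequence converges coordinatewise in $C^1$ as $\Lambda\to\infty$. The limit is Lipschitz in $\ell^2$ by Fatou's lemma. It solves (1) by dominated convergence in the integrated equation.
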